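# A short proof of the periodic Whitehead theorem for infinite loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barkan, Heuts and Shi characterized the $T(n)$-homology equivalences between infinite loop spaces of $L_{n-1}^f$-acyclic spectra. We give a short proof of their theorem in full. It uses no nullification theory, virtual equivalences, Bousfield–Kuhn functor or nilcompletion. The critical step reduces, through a $v_n$ self-map, to the fact that a positively graded ideal contains no nonzero idempotent.

## 1. The theorem and what is new

Fix a prime $p$. Let $T(0)=H\mathbb Q$, let $T(i)$ be a height $i$ telescope for $i\ge1$, and let $L_n^f$ be localization at $T(0)\oplus\dots\oplus T(n)$. A map of spaces $f\colon X\to Y$ is a *parametric $T(n)$-equivalence* if
$$f^*\colon \mathrm{Fun}(Y,\mathrm{Sp}_{T(n)})\to \mathrm{Fun}(X,\mathrm{Sp}_{T(n)})$$
is an equivalence.

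**Theorem** ([BHS, Theorem 1.6]). *Let $E$ and $F$ be $p$-local spectra with $L_{n-1}^fE\simeq 0\simeq L_{n-1}^fF$. Let $f\colon\Omega^\infty E\to\Omega^\infty F$ be any map of pointed spaces.*

*(a) The map $f$ is a $T(n)$-equivalence if and only if $\tau_{\le n}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence at every basepoint.*

*(b) The map $f$ is a parametric $T(n)$-equivalence if and only if $\tau_{\le n+1}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence at every basepoint.*

**Previous work.** Bousfield compared periodic homotopy and homology equivalences in [B94, B97], and studied localizations of infinite loop spaces in [B01]. Kuhn [K] proved the $K(n)$-version of Proposition 2 below, and a telescopic version with a weaker connectivity bound. The Theorem is the main new result of [BHS], and theirs is the only proof I know. It builds on their comparison theorems for general spaces, which are neither used nor reproved here.

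**What is new** is the proof. Each of the three main steps is replaced by a direct argument.

| Step | In [BHS] | Here |
|---|---|---|
| Vanishing periodic homotopy gives acyclicity | Nullification functors, and Bousfield's classification and fibration theorems (§§3.2–4.1) | Tensor a finite spectrum with a connective cover of the sphere (Lemma 1) |
| The critical degree $n+1$ | Kuhn's computation of $L_{T(n)}\Sigma^\infty_+\Omega^\infty$, cotangent fibres and nilcompletion towers (§§5.1–5.2) | A self-map and the grading in Snaith's splitting (Proposition 2) |
| Homology equivalences are periodic equivalences | Bousfield's theory of virtual equivalences, and telescopic functors (§§2.3, 4.2) | A homology equivalence between local spaces is an equivalence (§4) |

Several ideas are inherited. Using an ambidexterity idempotent comes from [BHS], who credit Jeremy Hahn. The pullback in §4 is that of [BHS, Corollary 1.8]. They deduce its properties from the Theorem, and we reverse the order. The downward induction in §4 goes back to Bousfield and appears in [BHS, §3.3]. The passage to loop spaces in §5 is standard Morita theory, as in [BHS, §2.1]. No result of [BHS] is assumed.

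## 2. Conventions and quoted results

We work with $\infty$-categories and choose $T(n)$ to be a homotopy associative ring spectrum. "Torsion" means $p$-power torsion. A spectrum is *connected* if its homotopy groups vanish in degrees $\le0$.

Let $U$ be a finite pointed complex of type $i$ with a $v_i$ self-map $w$. The $v_i$-periodic homotopy groups of a pointed space $X$ are $w^{-1}[\Sigma^*U,X]$. The resulting notion of $v_i$-periodic equivalence does not depend on $(U,w)$. For $X=\Omega^\infty E$ these groups are $\pi_*(w^{-1}DU\otimes E)$. So for a map $g$ of $p$-local spectra, $\Omega^\infty g$ is a $v_i$-periodic equivalence exactly when $g$ is a $T(i)$-equivalence. The same formula shows that a bounded above torsion spectrum is $T(i)$-acyclic for all $i$.

Let $\mathcal C_n$ be the category of $p$-local spectra that are $T(i)$-acyclic for all $i<n$. The hypothesis of the Theorem says that $E,F\in\mathcal C_n$. For $n\ge1$, objects of $\mathcal C_n$ are torsion. Their truncations and connective covers therefore lie in $\mathcal C_n$, and $\tau_{>m}E\to E$ is a $T(i)$-equivalence for all $i$.

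We use two elementary facts about a nonzero homology theory $h$.

* **Fibres.** A map of spaces over $B$ that is an $h$-equivalence on all fibres is an $h$-equivalence, because a space over $B$ is the colimit of its fibres. In particular, a map with $h$-acyclic fibres is an $h$-equivalence.
* **Components.** A map is an $h$-equivalence exactly when it is bijective on $\pi_0$ and an $h$-equivalence on each component, because $h_*(\pi_0X)$ is a natural retract of $h_*X$. Hence a space is $h$-local if its components are.

We quote four results.

**(A) Periodicity** [HS, M]. A finite $p$-local spectrum lies in $\mathcal C_n$ exactly when it has type $\ge n$. Every object of $\mathcal C_n$ is a filtered colimit of such finite spectra. A finite spectrum of type $n$ has a $v_n$ self-map, whose cofibre has type $n+1$.

**(B) Snaith's splitting** ([S]; for this form see [K, Theorem 2.2]). For a connected pointed space $Z$, there is an equivalence of augmented ring spectra
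$$\Sigma^\infty_+\Omega^\infty\Sigma^\infty Z\;\simeq\;\bigoplus_{r\ge0}(\Sigma^\infty Z)^{\otimes r}_{h\Sigma_r},$$
where the right side is the free commutative algebra on $\Sigma^\infty Z$.

**(C) Ambidexterity** [CSY, Theorems A and E]. For a $\pi$-finite space $B$, the functors $\operatorname{colim}_B$ and $\lim_B$ on $\mathrm{Fun}(B,\mathrm{Sp}_{T(n)})$ are naturally equivalent. Also, $K(A,j)$ is $T(i)$-acyclic for $j>i$ and $A$ finite. By filtered colimits, the same holds for $A$ torsion.

**(D) Postnikov H-spaces** [B01, §7]. Let $n\ge1$. A connected, $p$-complete, $(n+1)$-truncated H-space with torsion-free $\pi_{n+1}$ is $K(n)$-local, hence $T(n)$-local.

Results (A) and (B) are standard. Results (C) and (D) concern only truncated spaces, and both are also quoted without proof in [BHS]. We use (D) in the following form.

**(D′)** *If $P$ is an $n$-truncated torsion spectrum, then $\Omega^\infty P$ is $(T(0)\oplus T(n))$-local.*

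Indeed, $P^\wedge_p$ is $(n+1)$-truncated and $\pi_{n+1}P_p^\wedge=\mathrm{Hom}(\mathbb Z/p^\infty,\pi_nP)$ is torsion-free. So $\Omega^\infty P_p^\wedge$ is $T(n)$-local by (D). The claim follows because $P$ is the fibre of a map from $P_p^\wedge$ to a rational spectrum.

## 3. Connective covers

**Lemma 1.** *If $i\ge0$ and $C\in\mathcal C_{i+1}$, then $\Omega^\infty\tau_{>i}C$ is $T(i)$-acyclic.*

*Proof.* Call a connected spectrum *good* if its infinite loop space is $T(i)$-acyclic. Good spectra are closed under filtered colimits and, by the fact about fibres, under extensions. By (A) we may assume that $C$ is finite.

Choose $k$ so that $\Sigma^kC$ is the suspension spectrum of an $i$-connected space. By (B), $\Sigma^jC$ is good for all $j\ge k$. The spectrum $\tau_{\ge k}\mathbb S$ is built from cells of dimension $\ge k$, so
$$C'=(\tau_{\ge k}\mathbb S)\otimes C$$
is good and $i$-connected.

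The cofibre of $C'\to C$ is $(\tau_{<k}\mathbb S)\otimes C$, which is bounded above because $C$ is finite. Hence the cofibre of the lift $C'\to\tau_{>i}C$ has finitely many nonzero homotopy groups, all torsion and all in degrees $>i$. This cofibre is good by (C). So $\tau_{>i}C$ is an extension of good spectra. ∎

For the rest of this section, $n\ge1$. Lemma 1 has the following consequence.

**(∗)** *If $g$ is a $T(n)$-equivalence in $\mathcal C_n$, then $\Omega^\infty\tau_{>n+1}g$ is a $T(n)$-equivalence.*

Indeed, the fibre of $\tau_{>n+1}g$ is $n$-connected and lies in $\mathcal C_{n+1}$, so its infinite loop space is $T(n)$-acyclic. The next proposition gains the one remaining degree.

**Proposition 2.** *For $E\in\mathcal C_n$ and $m>n$, the map $\Omega^\infty\tau_{>m}E\to\Omega^\infty\tau_{>n}E$ is a $T(n)$-equivalence.*

*Proof.* Applying (∗) to $\tau_{>m}E\to E$ reduces us to $m=n+1$. Both sides commute with filtered colimits, so by (A) we may assume that $E$ is finite. Write the map as $q\colon G\to G'$, and let $R=T(n)_*G$ be the Pontryagin ring.

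*Step 1: the augmentation ideal of $R$ contains no nonzero idempotent.*

Choose a $T(n)$-equivalence $v\colon\Sigma^dE\to E$, with $d$ so large that $\Sigma^dE\simeq\Sigma^\infty Z$ for an $(n+1)$-connected space $Z$. If $E$ has type $n$, take a high power of a $v_n$ self-map. Otherwise take $v=0$.

By (∗), the induced infinite loop map $\Omega^\infty\Sigma^\infty Z\to G$ is a $T(n)$-equivalence. So (B) gives
$$R=\bigoplus_{r\ge0}R^{(r)},\qquad R^{(r)}R^{(s)}\subseteq R^{(r+s)},$$
with augmentation ideal $\bigoplus_{r\ge1}R^{(r)}$. An idempotent $e$ in this ideal satisfies $e=e^k\in\bigoplus_{r\ge k}R^{(r)}$ for every $k\ge1$. Thus $e=0$.

*Step 2: the map $q_*\colon R\to T(n)_*G'$ has an $R$-linear section.*

Write $\mathbf 1$ for the $T(n)$-local sphere, and $\mathbf 1[X]=L_{T(n)}\Sigma^\infty_+X$. There is a fibre sequence of connected infinite loop spaces $K\to G\to G'$, with $K=K(\pi_{n+1}E,n)$. Hence $G'=G_{hK}$, and $\mathbf 1[q]$ is the base change of the augmentation $\varepsilon\colon\mathbf 1[K]\to\mathbf 1$ along $\mathbf 1[K]\to\mathbf 1[G]$. It suffices to give a $\mathbf 1[K]$-linear section of $\varepsilon$.

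Regard $\mathbf 1[K]$-modules as functors $BK\to\mathrm{Sp}_{T(n)}$. The space $BK$ is $\pi$-finite, because $E$ is finite and torsion, and it is $T(n)$-acyclic by (C). So $\operatorname{colim}_{BK}\varepsilon$, which is the map $\mathbf 1\to\mathbf 1[BK]$, is an equivalence. By (C), $\lim_{BK}\varepsilon$ is an equivalence too. Since $\lim_{BK}=\mathrm{map}_{\mathbf 1[K]}(\mathbf 1,-)$, the identity of $\mathbf 1$ lifts through $\varepsilon$, as required.

By Step 2, $q_*$ is surjective and its kernel is a direct summand of the left $R$-module $R$. The kernel is therefore $Re$ for an idempotent $e$. As $q_*$ respects augmentations, $e$ lies in the augmentation ideal. By Step 1, $e=0$. ∎

Put $h=T(0)\oplus\dots\oplus T(n)$. The following corollary applies to arbitrary pointed maps.

**Corollary 3.** *Let $E,F\in\mathcal C_n$ be connected. Let $u\colon\Omega^\infty E\to\Omega^\infty F$ be a pointed map such that $\tau_{\le n}u$ is an equivalence. Then $u$ is a $T(i)$-equivalence for all $i<n$. If also $\tau_{>m}u$ is a $T(n)$-equivalence for some $m>n$, then $u$ is an $h$-equivalence.*

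*Proof.* Regard $u$ as a map over the connected space $\tau_{\le n}\Omega^\infty F$. The induced map of fibres is $\tau_{>n}u$. For $i<n$, both fibres are $T(i)$-acyclic, by Lemma 1 applied to $\tau_{>n}E$ and $\tau_{>n}F$. By Proposition 2, $\tau_{>n}u$ is a $T(n)$-equivalence whenever $\tau_{>m}u$ is. Now apply the fact about fibres. ∎

## 4. Proof of (a)

Both conditions in (a) require $\pi_0f$ to be bijective, and both can then be checked on components. Translation identifies each component of $f$ with a pointed map $\Omega^\infty\tau_{>0}E\to\Omega^\infty\tau_{>0}F$. So we may assume that $E$ and $F$ are connected.

For $n=0$ the statement is now the classical rational Whitehead theorem for simple spaces. Assume $n\ge1$, and write $X=\Omega^\infty E$ and $Y=\Omega^\infty F$.

**Reduction to local spaces.** Define
$$\bar E=\tau_{\le n}E\times_{\tau_{\le n}L_n^fE}L_n^fE\;\in\;\mathcal C_n .$$
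The space $\Omega^\infty L_n^fE$ is $h$-local by adjunction. The infinite loop spaces of the two truncations are $h$-local by (D′). So their pullback $\bar X=\Omega^\infty\bar E$ is $h$-local.

The map $E\to\bar E$ is an equivalence on $\tau_{\le n}$, because $\bar E\to\tau_{\le n}E$ has $n$-connected fibre. It is a $T(n)$-equivalence, because $\bar E\to L_n^fE$ has bounded above torsion fibre. Hence $X\to\bar X$ is an equivalence on $\tau_{\le n}$ and a $v_n$-periodic equivalence. By (∗) and Corollary 3, it is also an $h$-equivalence.

The same holds for $Y\to\bar Y$, so $f$ induces a pointed map $\bar f\colon\bar X\to\bar Y$. By two-out-of-three, each condition in (a) holds for $f$ exactly when it holds for $\bar f$. We may therefore assume that $X$ and $Y$ are $h$-local.

It now suffices to show that each of the two conditions makes $f$ an $h$-equivalence. For then $f$ is a homotopy equivalence, and so satisfies both.

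**Suppose that $f$ is a $T(n)$-equivalence.** It is also a $T(0)$-equivalence, since $X$ and $Y$ are rationally acyclic. By (D′), the map $f^*\colon[Y,B]\to[X,B]$ is bijective for $B=\tau_{\le n}X$ and for $B=\tau_{\le n}Y$. Maps into these spaces factor uniquely through $n$-truncations, so $\tau_{\le n}f$ is an equivalence by the Yoneda lemma. By Corollary 3, $f$ is a $T(i)$-equivalence for all $i<n$. Hence it is an $h$-equivalence.

**Suppose that $\tau_{\le n}f$ is an equivalence and $f$ is a $v_n$-periodic equivalence.** For $i<n$, the $v_i$-periodic homotopy groups of $X$ and $Y$ vanish. So the fibre $N$ of $f$ has vanishing $v_i$-periodic homotopy groups for all $i\le n$. It is also $h$-local.

By (A) and the Freudenthal theorem, for large $k$ there are finite pointed complexes $U_0=S^k,U_1,\dots,U_{n+1}$ and cofibre sequences
$$\Sigma^{d_i}U_i\xrightarrow{\,w_i\,}U_i\to U_{i+1}\qquad(0\le i\le n),$$
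where $U_i$ has type $i$, $w_i$ is a $v_i$ self-map, and $w_0=p$. Put $M_i=\bigoplus_{j\ge2}[\Sigma^jU_i,N]$. We obtain exact sequences
$$M_{i+1}\to M_i\xrightarrow{\,w_i^*\,}M_i .$$

We have $M_{n+1}=0$, because $U_{n+1}$ is $h$-acyclic and $N$ is $h$-local. If $M_{i+1}=0$, then $w_i^*$ is injective on $M_i$. But $w_i^{-1}M_i=0$, so $M_i=0$. By downward induction $M_0=0$, which says that $\pi_jN=0$ for $j\ge k+2$.

Thus $\tau_{>m}f$ is an equivalence for large $m$. By Corollary 3, $f$ is an $h$-equivalence. ∎

## 5. Proof of (b)

Let $f\colon X\to Y$ be any map of spaces. The functor $f^*$ has a left adjoint $f_!$. It is an equivalence exactly when it is conservative and the unit $\mathrm{id}\to f^*f_!$ is invertible. It is conservative exactly when $\pi_0f$ is surjective.

Both functors preserve colimits, so the unit can be tested on the generators $x_!\mathbf 1$, for points $x\in X$. Its value there at a point $x'$ is
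$$\mathbf 1[\mathrm{Path}_X(x,x')]\to\mathbf 1[\mathrm{Path}_Y(fx,fx')].$$
Now $\mathbf 1[S]=0$ exactly when $S$ is empty. Hence $f$ is a parametric $T(n)$-equivalence if and only if $\pi_0f$ is bijective and $\Omega_xf$ is a $T(n)$-equivalence for every $x$.

In the setting of the Theorem, translation identifies $\Omega_xf$ with a pointed map $\Omega^\infty\Sigma^{-1}E\to\Omega^\infty\Sigma^{-1}F$, to which (a) applies. Since $\Omega_xf$ is a loop map, its homotopy groups need only be examined at the constant loop. So it is a $T(n)$-equivalence exactly when $\pi_j(f,x)$ is an isomorphism for $1\le j\le n+1$ and $f$ is a $v_n$-periodic equivalence at $x$. Together with bijectivity on $\pi_0$, this is the condition in (b). ∎
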